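\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{\Alph{lemma}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\Large A Hudson theorem for almost every discrete\\[1mm] Wigner function based on a finite field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{\centering Abstract}
Gibbons, Hoffman and Wootters associated with each prime power $N$ a family of $N^{N+1}$ discrete Wigner functions, one for each ``quantum net.'' A pure state that is nonnegative in \emph{all} of them is known to be one of the $N(N+1)$ states assigned to the lines of phase space. We show that for large $N$, powers of two included, a \emph{single} net is enough, and that almost any net will do. The exceptional nets form a fraction at most $\exp(-N^{1/2-o(1)})$ of the total, and the exponent $1/2$ cannot be improved. We also determine the amount of negativity. For almost every net, the negativity of every pure state equals $\sqrt N$ times its trace distance from the nearest line state, up to a power of $\ln N$. Finally, we give the exact number of similarity classes of quantum nets for every prime power.

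\section{Introduction}

The Wigner function of a particle on a line \cite{Wigner} has the marginals of a probability distribution, but it is usually negative somewhere. Hudson found in 1974 exactly when it is not: the only pure states with a nonnegative Wigner function are the Gaussians \cite{Hudson}. Much of the use of negativity as a sign of nonclassical behavior rests on this theorem.

For a system whose dimension $N$ is a prime power, Gibbons, Hoffman and Wootters \cite{GHW}, extending Ref.~\cite{Wootters}, constructed Wigner functions on the plane over the field $\F_N$. Each is specified by a quantum net, which is a translationally covariant assignment of a pure state to every line. We call these states \emph{line states}. They form a complete set of mutually unbiased bases, and this set is the same for all $N^{N+1}$ nets. The same authors sorted the nets into similarity classes, which they counted for $N\le5$. Appleby, Bengtsson and Chaturvedi later did the count for $N=7$ and $11$ \cite{ABC}.

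Analogues of Hudson's theorem have been sought in this setting in two main ways. The first is to use every net at once. Galv\~ao conjectured that the states that are nonnegative for all nets are the mixtures of line states \cite{Galvao}, and this was established by Bengtsson and Ericsson \cite{BE} and by Cormick \emph{et al.} \cite{Cormick}. The second is to use the Clifford covariant net, which exists for odd $N$ and is unique up to translation. Gross proved that its nonnegative pure states are the stabilizer states \cite{Gross}. Gross, Nezami and Walter made this robust: a pure state at distance $d$ from the stabilizer states has negativity at least a multiple of $d^2$, the multiple being independent of the number of particles \cite{GNW}.

For qubits there is no Clifford covariant net \cite{Zhu}. Delfosse \emph{et al.} obtained a Hudson theorem by restricting to real amplitudes and using a different Wigner function \cite{Delfosse}. More recently Klimov, Mu\~noz and Sainz showed that every stabilizer state becomes nonnegative if the net is adapted to it \cite{KMS}. We know of no earlier determination of the nonnegative pure states for any one fixed net on many qubits.

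In this paper we determine them for almost every net, in every sufficiently large prime power dimension. They are the line states and no others. Moreover, a pure state at distance $d$ from the line states has negativity $\sqrt N d$, up to logarithmic factors. For $n$ qubits this is linear in $d$ and exponentially large in $n$, and no net can give more than $\sqrt{2N}\,d$.

There has been evidence for such behavior in particular states. Cormick and Paz observed numerically that interference between computational basis states spreads out when the net is random \cite{CP}, and in odd dimensions a random pure state has negativity of order $\sqrt N$ for the covariant net \cite{WW}. The difficulty is to treat all states together, including those chosen after the net is known. A state may depend appreciably on only about $\sqrt N$ of the choices that define a net, whereas the pure states form a manifold of dimension $2N-2$. We overcome this by showing that a state with little negativity has a short approximate description. The method of description goes back to Maurey \cite{Pisier}, and our use of it on a sequence of scales is modeled on work in compressed sensing \cite{RV}.

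Section 2 recalls the construction of Ref.~\cite{GHW}, and Section 3 states our results on negativity. Section 4 derives the inequality on which they depend, using two lemmas proved in Appendices A and B. In Section 5 we deduce the results and exhibit exceptional nets. Section 6 and Appendix C return to the classification of nets, and Section 7 discusses what remains open.

\section{Choosing a quantum net at random}

Let $N=r^n$ with $r$ prime, and let $V=\F_N^2$ be the phase space. Its lines fall into $N+1$ striations (sets of parallel lines), which we label by $b$. The lines of striation $b$ are the level sets of a linear function $\ell_b:V\to\F_N$, and the one through the origin is called a ray. We fix translation operators $T_\alpha$ as in Ref.~\cite{GHW}. They are orthogonal unitaries, with $T_\alpha T_\beta$ equal to $T_{\alpha+\beta}$ up to a phase. For a fixed nonzero $w\in\F_N$, and with $\tr$ denoting the trace to $\F_r$,
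\begin{equation}
T_{(q,p)}\text{ commutes with }T_{(q',p')}\iff\tr[w^{-1}(q'p-qp')]=0. \label{comm}
\end{equation}

A quantum net assigns to each line $\lambda$ a rank-one projector $Q(\lambda)$, with $Q(\lambda+\alpha)=T_\alpha Q(\lambda)T_\alpha^\dag$. Choose a reference net, and let $P_{b,t}$ be the projector it assigns to the line $\ell_b=t$. For each $b$ these projectors form an orthonormal basis, and $\Tr P_{b,t}P_{b',t'}=1/N$ when $b\ne b'$. The most general net assigns $P_{b,t+f_b}$ to the line $\ell_b=t$, where $f\in\F_N^{N+1}$. To choose a net at random is therefore to choose the $f_b$ independently and uniformly.

Given a net, write $P_b(\alpha)=P_{b,\ell_b(\alpha)+f_b}$. The Wigner function of a Hermitian operator $X$ is
\begin{equation}
W_X(\alpha)=\frac1N\Tr XA_\alpha,\qquad A_\alpha=\sum_bP_b(\alpha)-I .
\end{equation}
It has the following properties \cite{GHW}.
\begin{enumerate}
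\item $\sum_{\alpha\in\lambda}W_X(\alpha)=\Tr XQ(\lambda)$, and $\sum_\alpha W_X(\alpha)=\Tr X$.
\item $\Tr A_\alpha A_\beta=N\delta_{\alpha\beta}$, and $\sum_\alpha W_X(\alpha)^2=(\Tr X^2)/N$.
\item The Wigner function of $Q(\lambda)$ is $1/N$ on $\lambda$ and zero elsewhere.
\item Conjugating $X$ by $T_\beta$ translates $W_X$ by $\beta$.
\end{enumerate}
We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. Throughout, $L=\ln N$, and ``large $N$'' means that $N$ exceeds an absolute constant.

It is convenient to describe $X$ by the array $x_b(t)=\Tr XP_{b,t}$. Its entries are the line sums of $W_X$, arranged in a way that does not depend on the net. We use $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of arrays and of their rows $x_b$. The traceless operators diagonal in the different bases form $N+1$ orthogonal spaces of dimension $N-1$. Hence for traceless $X$,
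\begin{equation}
X=\sum_bX_b,\qquad X_b=\sum_tx_b(t)P_{b,t},\qquad \|X\|_2=|x|. \label{blocks}
\end{equation}

We need two preliminary estimates. The first says that if $\|X\|_1\le1$ and $K>1$, then
\begin{equation}
\sum_{|x_b(t)|>K/\sqrt N}|x_b(t)|\le\frac K{K-1}, \label{large}
\end{equation}
whether or not $X$ is traceless. Suppose the sum has $k$ terms and value $s$. The Gram matrix of the $k$ corresponding vectors has off-diagonal entries of modulus at most $1/\sqrt N$, so the sum of their projectors has norm at most $1+k/\sqrt N$ (compare Ref.~\cite{MBW}). Since $|x_b(t)|\le\Tr(|X|P_{b,t})$, we get $s\le1+k/\sqrt N\le1+s/K$, which is Eq.~(\ref{large}).

The second concerns $\|A_\alpha+I\|$, which by covariance is independent of $\alpha$. The matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp} applies to a sum of independent $N\times N$ matrices lying between $0$ and $I$. If the mean of the sum has norm $\mu$, then the sum has norm at least $\kappa\ge\mu$ with probability at most $N(e\mu/\kappa)^\kappa$. Here $\mu=1+1/N$, so for $N\ge10$ and $\kappa\ge3$,
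\begin{equation}
\Pr\big(\|A_0+I\|>\kappa\big)\le N(3/\kappa)^\kappa. \label{chernoff}
\end{equation}

\section{Negativity for a typical quantum net}

For a state $\rho$, define its negativity $\nu$, and for a pure state, its trace distance $d$ from the nearest line state:
\begin{equation}
\nu(\rho)=\sum_\alpha|W_\rho(\alpha)|-1,\qquad d(\rho)=\min_\lambda\sqrt{1-\Tr\rho Q(\lambda)} .
\end{equation}
Let us say that a net has the \emph{Hudson property} if the line states are its only pure states with nonnegative Wigner function. In the following statements $N$ is any large prime power and $c>0$ is an absolute constant.

\begin{theorem}\label{hudson}
The fraction of quantum nets that lack the Hudson property is at most $\exp(-c\sqrt N/L^{24})$. If $N$ is a square, it is at least $\exp(-\sqrt N\,L)$.
\end{theorem}

\begin{theorem}\label{robust}
For all but a fraction $N^{3-\ln L}$ of quantum nets, every pure state $\rho$ satisfies
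\begin{equation}
\frac{c\sqrt N}{L^{25}}\,d(\rho)\;\le\;\nu(\rho)\;\le\;\sqrt{2N}\,d(\rho). \label{twosided}
\end{equation}
\end{theorem}

\begin{theorem}\label{mixed}
For all but a fraction $\exp(-N^{1/4})$ of quantum nets, every density matrix with nonnegative Wigner function is within Hilbert--Schmidt distance $N^{-1/250}$ of a mixture of line states.
\end{theorem}

The upper bound in Eq.~(\ref{twosided}) holds for every net. If $Q(\lambda)$ is the nearest line state, the Cauchy--Schwarz inequality and properties 2 and 3 give
\[
\nu(\rho)\le\sum_\alpha|W_{\rho-Q(\lambda)}(\alpha)|\le\sqrt N\,\|\rho-Q(\lambda)\|_2=\sqrt{2N}\,d(\rho).
\]

\section{Bounding the small line sums}

Call an entry $x_b(t)$ \emph{small} if $|x_b(t)|\le5/\sqrt N$, and \emph{large} otherwise. We now show that for a typical net, the small entries carry almost none of the norm of $X$ unless $\sum|W_X|$ is nearly as big as $\sqrt N$. Fix parameters $\epsilon$, $\kappa$ and $M$ such that
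\begin{equation}
0<\epsilon\le1,\qquad\theta:=\epsilon/L\ge N^{-1/100},\qquad\kappa,M\ge1,\qquad\kappa M\le\theta^{24}\sqrt N. \label{params}
\end{equation}
Since $\theta\le1/L$, the number $\theta$ is uniformly small for large $N$.

\begin{proposition}
For large $N$ there is a set of nets, of probability at most $\exp(-\theta^5\sqrt N)$, outside of which every net with $\|A_0+I\|\le\kappa$ has the following property. If $X$ is Hermitian and
\begin{equation}
\Tr X=0,\qquad\|X\|_1\le1,\qquad\sum_\alpha|W_X(\alpha)|\le M, \label{hyp}
\end{equation}
then
\begin{equation}
\sum_{\rm small}x_b(t)^2\le18\epsilon. \label{main}
\end{equation}
\end{proposition}

Let $\mathcal K$ be the set of Hermitian $X$ that satisfy Eq.~(\ref{hyp}) for \emph{at least one} net with $\|A_0+I\|\le\kappa$. This set is not random. For $B>0$ and traceless $X$, define
\begin{equation}
H_B(X)=\sum_bc_b(B)X_b,\qquad c_b(B)=\max\Big\{0,\;1-\frac1{\sqrt B\,|x_b|}\Big\},
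\end{equation}
with $c_b(B)=0$ if $x_b=0$. This is the block soft thresholding familiar in statistics: it shortens each row by $1/\sqrt B$ and deletes the rows shorter than that. If $|x|\le1$, at most $B$ rows survive.

The first lemma says that on $\mathcal K$, far fewer than $B$ bits specify $H_B(X)$ accurately. The second bounds the overlap of $x$ with one fixed array.

\begin{lemma}\label{A}
For large $N$ and $B\ge\epsilon\sqrt N$, the set $\mathcal K$ can be divided into at most $\exp(22\theta^5B)$ cells, such that $\|H_B(X)-H_B(X')\|_2\le2\theta$ whenever $X$ and $X'$ are in the same cell.
\end{lemma}

\begin{lemma}\label{B}
Let $y$ be a fixed real array with $|y|\le1$, $|y_b|^2\le1/(4B)$ and $|y_b(t)|\le5/\sqrt N$. For all but a fraction $2\exp(-2\theta^4B)$ of nets, every traceless Hermitian $X$ with $\|X\|_2\le1$ satisfies
\[
\langle x,y\rangle\le\frac1{\theta\sqrt N}\sum_\alpha|W_X(\alpha)|+6\theta .
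\]
\end{lemma}

The lemmas are proved in the Appendices. To obtain the Proposition from them, let $B_j=4^j\epsilon\sqrt N$, and let $J$ be the least integer with $B_J\ge N/\epsilon^2$. Then $4^J<4\sqrt N/\epsilon^3\le4N^{0.53}$, so $J\le L$. For $0\le j<J$ and $X\in\mathcal K$, take the array of $H_{B_{j+1}}(X)-H_{B_j}(X)$ and replace each entry by the nearest number in $[-5/\sqrt N,5/\sqrt N]$. Call the result $y^j(X)$.

Before this truncation, row $b$ is $[c_b(B_{j+1})-c_b(B_j)]\,x_b$. The factor in brackets lies in $[0,1]$, and the row has length at most $B_j^{-1/2}-B_{j+1}^{-1/2}=(4B_j)^{-1/2}$. So $y^j(X)$ meets the conditions of Lemma~\ref{B} with $B=B_j$.

Now intersect the partitions given by Lemma~\ref{A} for $B_j$ and $B_{j+1}$. There result at most $\exp(110\theta^5B_j)$ cells. Truncation does not increase distances, so $y^j$ varies by at most $4\theta$ on each cell. Choose one member of each cell and apply Lemma~\ref{B} to its array $y^j$. The probability that any of these applications fails is at most
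\[
\sum_{j<J}2\exp(110\theta^5B_j-2\theta^4B_j)\le2L\exp(-\theta^4B_0)\le\exp(-\theta^5\sqrt N).
\]

Consider a net for which none fails and $\|A_0+I\|\le\kappa$. Any $X$ satisfying Eq.~(\ref{hyp}) for this net belongs to $\mathcal K$, and comparison with the chosen member of its cell gives
\[
\langle x,y^j(X)\rangle\le\frac M{\theta\sqrt N}+6\theta+4\theta\le11\theta .
\]
Every term of this inner product is nonnegative, and the truncation has no effect at a small entry of $x$. Keeping only the small entries and summing over $j$, we find
\begin{equation}
\sum_{\rm small}[c_b(B_J)-c_b(B_0)]\,x_b(t)^2\le11\theta L=11\epsilon. \label{mid}
\end{equation}
At most $B_0$ rows have $c_b(B_0)\ne0$, and every row has $\sum_t|x_b(t)|\le\|X\|_1\le1$. Therefore
\begin{equation}
\sum_{\rm small}c_b(B_0)\,x_b(t)^2\le5B_0/\sqrt N=5\epsilon .
\end{equation}
Finally,
\begin{equation}
\sum_b[1-c_b(B_J)]\,|x_b|^2\le B_J^{-1/2}\sum_b|x_b|\le\epsilon\sqrt{(N+1)/N}\le2\epsilon. \label{tail}
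\end{equation}
Adding Eqs.~(\ref{mid})--(\ref{tail}) gives Eq.~(\ref{main}).

\section{Finding the nonnegative states}

\noindent\emph{Pure states}

Take $\epsilon=1/400$ and $M\ge2$, and consider a net for which Eq.~(\ref{hyp}) implies Eq.~(\ref{main}). We show that every pure state $\rho=|\psi\rangle\langle\psi|$ with $d=d(\rho)>0$ satisfies
\begin{equation}
\nu(\rho)\ge(2M-3)\,d. \label{nu}
\end{equation}

Suppose first that $d>2/3$, so that all the probabilities $p=\Tr\rho P_{b,t}$ are below $5/9$. Let $X=(\rho-I/N)/2$. This operator is traceless, with $\|X\|_1\le1$ and $\|X\|_2^2=(1-1/N)/4$. Its entries are $(p-1/N)/2$, and a large one is positive and has $p>5/\sqrt N$. By Eq.~(\ref{large}) applied to $\rho$, the squares of the large entries sum to at most $\frac14\cdot\frac59\cdot\frac54=\frac{25}{144}$. The small entries thus contribute at least $11/144-1/(4N)$, which exceeds $18\epsilon$. So the last condition in Eq.~(\ref{hyp}) must fail:
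\[
M<\sum_\alpha|W_X(\alpha)|\le\frac{\nu(\rho)+2}2 .
\]
This gives Eq.~(\ref{nu}).

Suppose instead that $d\le2/3$. Let $Q(\lambda)=|v\rangle\langle v|$ be the nearest line state, and write $|\psi\rangle=\sqrt{1-d^2}\,|v\rangle+d\,|v'\rangle$ with $v'$ a unit vector orthogonal to $v$. Let $X=(\rho-Q(\lambda))/(2d)$. Its nonzero eigenvalues are $\pm1/2$, so $\|X\|_1=1$ and $\|X\|_2^2=1/2$. In the basis containing $v$, the entries of $X$ have modulus at most $d/2$. For a vector $u$ in any other basis,
\[
\big|\,|\langle u|\psi\rangle|^2-1/N\big|\le d^2+2d/\sqrt N .
\]
Hence no entry exceeds $1/3+1/\sqrt N$ in modulus. By Eq.~(\ref{large}), the small entries contribute at least $\frac12-\frac54(\frac13+1/\sqrt N)>18\epsilon$, and again $\sum|W_X|>M$.

On $\lambda$ we have $\sum_{\alpha\in\lambda}|W_X(\alpha)|\le\|X\|_2\le1$, by the Cauchy--Schwarz inequality and property 2. Off $\lambda$ we have $W_X=W_\rho/(2d)$. The values of $W_\rho$ there sum to $d^2$, so their moduli sum to at most $d^2+\nu(\rho)$. Thus
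\[
M<1+\frac d2+\frac{\nu(\rho)}{2d},
\]
and Eq.~(\ref{nu}) follows in this case also.

It remains to choose $\kappa$ and $M$. With $M=2$ and $\kappa=\theta^{24}\sqrt N/2$, Eq.~(\ref{nu}) implies the Hudson property. By the Proposition and Eq.~(\ref{chernoff}), we have excluded a fraction at most
\begin{equation}
\exp(-\theta^5\sqrt N)+N(3/\kappa)^\kappa \label{fail}
\end{equation}
of the nets. Since $\theta=1/(400L)$, this proves the first assertion of Theorem~\ref{hudson}. With $\kappa=L$ and $M=\theta^{24}\sqrt N/L\ge3$, Eq.~(\ref{nu}) gives $\nu\ge Md$, and the quantity (\ref{fail}) is at most $N^{3-\ln L}$. This proves Theorem~\ref{robust}.

\bigskip
\noindent\emph{Mixed states}

Take $\theta=N^{-1/100}$, $\kappa=N^{1/4}$ and $M=1$. Then Eq.~(\ref{params}) holds, and the quantity (\ref{fail}) is at most $\exp(-N^{1/4})$. If $W_\rho\ge0$, the operator $X=(\rho-I/N)/2$ satisfies Eq.~(\ref{hyp}), and
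\[
\rho=\frac IN+\sum_{b,t}2x_b(t)\Big(P_{b,t}-\frac IN\Big).
\]
Discard the terms with $\Tr\rho P_{b,t}\le N^{-1/4}$. By orthogonality, the squared Hilbert--Schmidt norm of the discarded part is at most the sum of the squares of its coefficients. By Eqs.~(\ref{main}) and (\ref{large}), this sum is at most $72LN^{-1/100}+\frac54N^{-1/4}$.

The remaining coefficients are positive, and by Eq.~(\ref{large}) with $K=N^{1/4}$ their sum $s$ is at most $1+2N^{-1/4}$. If $s\le1$ we have a mixture of line states, because $I/N$ is one. Otherwise we obtain such a mixture by dividing the coefficients by $s$, which moves the operator by at most $s-1$. This proves Theorem~\ref{mixed}.

\bigskip
\noindent\emph{Exceptional nets}

For the second assertion of Theorem~\ref{hudson} we adapt the net to a stabilizer state, as in Ref.~\cite{KMS}, and we choose the state so that this constrains only a few striations. Let $N=m^2$. Choose $a\neq0$ such that $a/w$ has zero trace from $\F_N$ to $\F_m$, and let $\Gamma=\F_m\times a\F_m$. This is a two-dimensional space over $\F_m$ that is not a line. It meets $m+1$ rays in $m$ points each, and the other $N-m$ rays only at the origin.

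By Eq.~(\ref{comm}), the operators $T_\alpha$ with $\alpha\in\Gamma$ commute. Let $\rho$ be a joint eigenstate. Since $\sum_{\alpha\in V}|\Tr\rho T_\alpha|^2=N$, its expansion in translation operators involves only $\Gamma$. In the same way, the expansion of $P_{b,t}$ involves only the ray $\lambda_b$ of its striation. So $N\Tr\rho P_{b,t}$ is the sum of a character of $\Gamma\cap\lambda_b$, and it equals either $0$ or $|\Gamma\cap\lambda_b|$. Thus in $N-m$ of the bases every probability is $1/N$, while in each of the others exactly $m$ probabilities equal $1/m$.

With probability $m^{-(m+1)}\ge\exp(-\sqrt NL)$, none of the numbers $\Tr\rho P_b(0)$ vanishes. In that case
\[
NW_\rho(0)=\frac{m+1}m+\frac{N-m}N-1=1 .
\]
By property 4, $W_\rho=1/N$ on all of $\Gamma$, and by property 2 it vanishes elsewhere. So $\rho$ is nonnegative without being a line state.

\section{Classifying quantum nets}

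Two nets are \emph{equivalent} if they are related by a unitary transformation. They are \emph{similar} if $Q'(\lambda)=U^\dag Q(g\lambda)U$ for a unitary $U$ and a linear map $g$. Each equivalence class consists of the $N^2$ translates of a net, and the similarity classes are the orbits of $SL(2,\F_N)$ on the equivalence classes \cite{GHW}.

The properties in Theorems~\ref{hudson}--\ref{mixed} are invariant under similarity. Since a similarity class contains between $N^2$ and $N^5$ nets, the exceptional fractions grow by at most a factor $N^3$ if we count classes instead of nets. They still tend to zero.

The Hudson property also shows that little would be gained by allowing nonlinear maps in the definition of similarity. Suppose that $Q$ has the property, and that another net $Q'$ satisfies $UA'_\alpha U^\dag=A_{\pi(\alpha)}$ for an \emph{arbitrary} permutation $\pi$ of phase space. In the net $Q$, the pure state $UQ'(\lambda)U^\dag$ has a nonnegative Wigner function with support $\pi(\lambda)$. Hence $\pi(\lambda)$ is a line and the state is $Q(\pi(\lambda))$. By the fundamental theorem of affine geometry, $\pi$ is an affine map composed with a field automorphism. In particular, for prime $N$ the two nets are similar.

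The classes can be counted exactly. Let $\chi=1$ for odd $N$ and $\chi=0$ for even $N$, let $\varphi$ be Euler's function, and put
\[
\Sigma_\pm=\frac{N(N\mp1)}2\sum_{\substack{m\mid N\pm1\\ m>1\ \rm odd}}\varphi(m)\big(N^{(N\pm1)/m}-\chi\big).
\]
We show in Appendix C that for every prime power $N=r^n$, the number of similarity classes is
\begin{equation}
\chi+\frac{N^{N-1}-\chi+\chi\,(N^2-1)(N^{N/r}-1)+\Sigma_++\Sigma_-}{N^3-N}. \label{count}
\end{equation}
For $N=2,3,4,5,7,11$ this gives the known values $1$, $2$, $4$, $11$, $360$ and $19650810$ \cite{GHW,ABC}. It gives $4224$ for three qubits and $59885$ for two qutrits.

\section{Discussion}

The construction of Ref.~\cite{GHW} guarantees translational covariance and correct sums along lines. We have found that in every large prime power dimension one can ask in addition for a Hudson theorem, stable at nearly the best possible rate, and lose only a vanishing fraction of the nets. For pure states, one typical net carries the whole content of the criterion of Refs.~\cite{Galvao,BE,Cormick}. For mixed states our conclusion is only approximate, and it says nothing about a state already within $N^{-1/250}$ of $I/N$. Note also that negativity here measures distance from the line states, and so it does not certify that a state lies outside the full set of stabilizer states.

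Our argument has two limitations. First, it is asymptotic. Some restriction on $N$ is necessary, since for one qubit the leading eigenvector of $A_0$ has a strictly positive Wigner function. But the threshold in our proof is very large, and we have not tried to minimize the powers of $L$. We do not know whether the logarithms in Eq.~(\ref{twosided}) can be removed. Second, the proof names no particular net, although a random choice succeeds with high probability. It would be interesting to have an algebraic rule that gives a net with the Hudson property for every large number of qubits.

\section*{Appendix A: Describing an operator of low negativity}

Here we prove Lemma~\ref{A}. Put $\delta=\theta^6$. From Eq.~(\ref{params}) and $B\ge\theta L\sqrt N$ we have
\begin{equation}
N\ge\theta^{-100},\qquad B\ge\theta^{-49},\qquad\frac{\kappa M}B\le\frac{\theta^{23}}L,\qquad\frac{\kappa M^2}N\le\theta^{48}. \label{sizes}
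\end{equation}
Fix $X\in\mathcal K$ and write $c_b=c_b(B)$. We approximate $H_B(X)$ in operator norm in two steps.

\bigskip
\noindent\emph{1. Keeping only a few striations}

Call $b$ heavy if $|x_b|^2>1/(\delta B)$. There are at most $\delta B$ heavy indices, and for these we let $a_b$ be $c_b$ rounded down to a multiple of $1/N$. For each other index, independently, let $a_b=1/\delta$ with probability $\delta c_b$ and $a_b=0$ otherwise. The expected number of indices selected in this way is at most $\delta B$.

Let $Z=\sum(a_b-c_b)X_b$, summed over the indices that are not heavy. The coefficients have mean zero, second moment at most $\delta^{-1}$ and fourth moment at most $\delta^{-3}$. For $b\ne b'$, the Cauchy--Schwarz inequality and unbiasedness give
\[
|\Tr X_bX_{b'}X_bX_{b'}|\le\Tr X_b^2X_{b'}^2=|x_b|^2|x_{b'}|^2/N .
\]
Also $\Tr X_b^4\le|x_b|^4\le|x_b|^2/(\delta B)$. In $\E\Tr Z^4$, only terms whose indices are all equal or equal in pairs survive, so
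\[
\E\Tr Z^4\le\frac1{\delta^4B}+\frac3{\delta^2N}\le2\theta^{25}.
\]
By Markov's inequality, some outcome has $\Tr Z^4\le6\theta^{25}$ and at most $3\delta B$ selected indices. Fix such an outcome, and let $S$ consist of the heavy and the selected indices. Then $|S|\le4\delta B$, and $Y=\sum_{b\in S}a_bX_b$ satisfies
\begin{equation}
\|Y-H_B(X)\|\le(6\theta^{25})^{1/4}+1/N\le\theta^2/2. \label{step1}
\end{equation}

\noindent\emph{2. Keeping only a few points}

Take a net with $\|A_0+I\|\le\kappa$ for which $X$ satisfies Eq.~(\ref{hyp}), and let $W=W_X$. By property 1, $X_b=\sum_\alpha W(\alpha)P_b(\alpha)$. Therefore $Y=\sum_\alpha W(\alpha)C_\alpha$, where
\[
C_\alpha=\sum_{b\in S}a_bP_b(\alpha),\qquad0\le C_\alpha\le\frac1\delta\sum_{b\in S}P_b(\alpha)\le\frac\kappa\delta I .
\]
Let the random matrix $R$ equal $M\operatorname{sgn}(W(\alpha))\,C_\alpha$ with probability $|W(\alpha)|/M$, and zero with the remaining probability. Then $\E R=Y$, $\|R\|\le\kappa M/\delta$, and
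\[
\E R^2\le\frac{\kappa M}{\delta^2}\sum_{b\in S}\sum_\alpha|W(\alpha)|\,P_b(\alpha).
\]
Write $|W|$ as its mean value plus a function $h$ whose sum is zero. The mean is at most $M/N^2$ and contributes at most $(|S|M/N)I$ to the double sum. The contributions of $h$ from different striations are traceless and orthogonal, so their total has squared Hilbert--Schmidt norm at most
\[
\sum_\lambda\Big(\sum_{\alpha\in\lambda}h(\alpha)\Big)^2=N\sum_\alpha h(\alpha)^2\le N\sum_\alpha W(\alpha)^2\le1 .
\]
(The equality holds because a point lies on $N+1$ lines and two distinct points lie on one.) With $k=\lceil\delta B\rceil$, Eq.~(\ref{sizes}) now gives
\[
\frac{\|\E R^2\|}k\le\frac{4\kappa M^2}{\delta^2N}+\frac{\kappa M}{\delta^3B}\le\frac{2\theta^5}L,\qquad\frac{\max\|R\|}k\le\frac{\theta^{11}}L .
\]

Let $\bar R$ be the average of $k$ independent copies of $R$. The sampling form of the matrix Bernstein inequality \cite[Corollary 6.2.1]{Tropp} states that for any bounded random Hermitian $N\times N$ matrix $R$,
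\[
\E\|\bar R-\E R\|\le\sqrt{\frac{2\|\E R^2\|\ln2N}k}+\frac{2\max\|R\|\,\ln2N}{3k}.
\]
In our case the right-hand side is at most $\sqrt{8\theta^5}+2\theta^{11}\le\theta^2/2$. Together with Eq.~(\ref{step1}), this shows that some value of $\bar R$ is within $\theta^2$ of $H_B(X)$ in operator norm. Assign one such value to each $X\in\mathcal K$.

\bigskip
\noindent\emph{3. Counting the cells}

The operator $\bar R$ is determined by two lists. The first consists of the triples $(b,a_b,f_b)$ with $b\in S$. It has at most $4\delta B$ places, each with fewer than $N^4$ possibilities, counting a blank. The second consists of the $k\le2\delta B$ samples, each a signed point or a blank, with fewer than $N^3$ possibilities. The values of $f_b$ outside $S$ are not needed. So as $X$ ranges over $\mathcal K$, at most $N^{22\delta B}\le\exp(22\theta^5B)$ operators $\bar R$ occur. We put $X$ and $X'$ in the same cell if they are assigned the same one. Then $\Delta=H_B(X)-H_B(X')$ has $\|\Delta\|\le2\theta^2$.

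To pass to the Hilbert--Schmidt norm, note that $H_B(X)=X-\Pi(X)$, where $\Pi$ is the nearest-point projection onto the convex set of traceless operators with $|x_b|\le1/\sqrt B$ for all $b$. The usual characterization of a nearest point gives $\Tr[H_B(X)(\Pi(X)-\Pi(X'))]\ge0$, and likewise with $X$ and $X'$ interchanged. Adding these two inequalities, we obtain
\[
\|\Delta\|_2^2\le\Tr[(X-X')\Delta]\le\|X-X'\|_1\|\Delta\|\le4\theta^2,
\]
which completes the proof.

\section*{Appendix B: Testing against a fixed array}

Here we prove Lemma~\ref{B}. Let $z_b$ be the row $y_b$ with its mean subtracted, and define
\[
u_f(\alpha)=\sqrt N\sum_bz_b\big(\ell_b(\alpha)+f_b\big).
\]
The rows of $x$ sum to zero, so property 1 gives
\begin{equation}
\langle x,y\rangle=\langle x,z\rangle=\frac1{\sqrt N}\sum_\alpha W_X(\alpha)u_f(\alpha). \label{pair}
\end{equation}
Measure functions on $V$ by their root mean square. Let $\Phi(f)$ be the distance, in this norm, from $u_f$ to the set of functions bounded in modulus by $1/\theta$. Splitting $u_f$ into its nearest such function and a remainder, and using property 2 on the remainder, we get from Eq.~(\ref{pair})
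\[
\langle x,y\rangle\le\frac1{\theta\sqrt N}\sum_\alpha|W_X(\alpha)|+\Phi(f).
\]
It is thus enough to bound the probability that $\Phi>6\theta$.

For fixed $\alpha$ and random $f$, the terms of $u_f(\alpha)$ are independent, have mean zero, and are bounded by $10$. Their variances $|z_b|^2$ sum to at most $1$. Hence $\E\,u_f(\alpha)^4\le3+100$. Since $|u|-1/\theta\le\theta u^2/4$ for all real $u$, it follows that $\E\,\Phi^2\le103\theta^2/16<8\theta^2$. The set $G=\{f:\Phi(f)\le4\theta\}$ therefore has probability at least $1/2$.

Define the weighted Hamming distance
\[
D(f)=\min_{f'\in G}\sum_{b:\,f_b\ne f'_b}|y_b|^2 .
\]
For $b\neq b'$ the map $(\ell_b,\ell_{b'})$ is a bijection of $V$ onto $\F_N^2$, so mean-zero functions of $\ell_b$ and of $\ell_{b'}$ are orthogonal. Also, the $b$th term of $u_f$ has norm $|z_b|\le|y_b|$. Consequently
\[
\Phi(f)\le4\theta+2\sqrt{D(f)} .
\]

McDiarmid's inequality \cite{McD} concerns a function of independent variables that changes by at most $\gamma_b$ when the $b$th variable is changed. Such a function deviates from its mean by $s$ or more, in a given direction, with probability at most $\exp(-2s^2/\sum\gamma_b^2)$. For $D$ we have $\gamma_b=|y_b|^2$ and $\sum\gamma_b^2\le1/(4B)$. If $\E D<\theta^2/2$, then $\Pr(D\ge\theta^2)\le\exp(-2\theta^4B)$, as required. If $\E D\ge\theta^2/2$, then $1/2\le\Pr(D=0)\le\exp(-2\theta^4B)$, and the lemma is vacuously true.

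\section*{Appendix C: Counting similarity classes}

As in Refs.~\cite{GHW,ABC}, we average over $g\in SL(2,\F_N)$ the number of equivalence classes fixed by $g$. Any two nets differ by a separate translation of each striation, that is, by an element of $\Omega=\bigoplus_bV/\lambda_b$, where the $\lambda_b$ are the rays. Overall translations form a copy of $V$ in $\Omega$. The equivalence classes are thus an affine space over $\Omega/V$, on which $SL(2,\F_N)$ acts affinely with its natural linear part. If $g$ fixes any class, it fixes as many classes as it does vectors of $\Omega/V$.

The identity fixes $N^{N-1}$ classes. For odd $N$, the central element $-I$ acts as $-1$ on $\Omega$. It therefore fixes exactly one class, and this class is fixed by the whole group. Every element of even order then fixes exactly one class, since one of its powers is $-I$. Two kinds of element remain.

\bigskip
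\noindent\emph{1. Elements of odd order $m>1$ prime to $r$}

Here $m$ divides $N\pm1$, and there are $\varphi(m)N(N\mp1)/2$ such elements. Averaging over the powers of $g$ shows that a fixed class exists. Since $g$ fixes no nonzero vector of $V$, it also shows that the fixed spaces in $\Omega$ and in $\Omega/V$ have the same dimension. The element $g$ has two eigenrays if $m$ divides $N-1$, and none if $m$ divides $N+1$. For an eigenray it acts on $V/\lambda_b$ by a scalar other than $1$. The other rays fall into cycles of length $m$, each contributing one fixed dimension. So $g$ fixes $N^{(N\pm1)/m}$ classes. This pattern was observed for small primes in Ref.~\cite{ABC}.

\bigskip
\noindent\emph{2. The $N^2-1$ elements of order $r$}

Each is conjugate to a shear $(q,p)\mapsto(q,p+aq)$ with $a\ne0$. Describe an element of $\Omega$ by the vertical displacement $h(s)$ of the lines of slope $s$, together with the horizontal displacement $h_\infty$ of the vertical lines. The elements of $V$ have $h(s)=p-sq$ and $h_\infty=q$. The shear shifts $s$ by $a$ and preserves $h_\infty$. So a vector is fixed modulo $V$ exactly when $h(s+a)-h(s)$ is constant. We are free to choose this constant, the value $h_\infty$, and one value of $h$ on each of $N/r$ cycles. Dividing by $|V|=N^2$, we find $N^{N/r}$ fixed classes when $N$ is odd.

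When $N$ is even there are none. This is contained in the work of Carmeli, Schultz and Toigo \cite{CST}, and it can be seen directly as follows. A fixed class would give a unitary $U$ with $UQ(\lambda)U^\dag=Q(g\lambda)$ for all $\lambda$. Then $U$ commutes with the vertical translations, and $U^2$ is a scalar. Choose phases so that each $T_\alpha^2=I$. For $\alpha=(q,p)$ and $\beta=(0,aq)$, covariance gives $UT_\alpha U^\dag=\zeta\,T_\alpha T_\beta$ for some phase $\zeta$. Conjugating a second time shows that $\zeta^2=1$, and squaring then shows that $T_\alpha$ commutes with $T_\beta$. By Eq.~(\ref{comm}), $\tr(w^{-1}aq^2)=0$ for all $q$. This is impossible, because squaring permutes $\F_N$.

Subtracting $\chi$ from each of these numbers of fixed classes, averaging over the $N^3-N$ group elements, and adding $\chi$ back gives Eq.~(\ref{count}).

\begin{thebibliography}{99}

\bibitem{Wigner} E. P. Wigner, Phys. Rev. {\bf 40}, 749 (1932).

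\bibitem{Hudson} R. L. Hudson, Rep. Math. Phys. {\bf 6}, 249 (1974).

\bibitem{GHW} K. S. Gibbons, M. J. Hoffman, and W. K. Wootters, Phys. Rev. A {\bf 70}, 062101 (2004); quant-ph/0401155.

\bibitem{Wootters} W. K. Wootters, Annals of Physics {\bf 176}, 1 (1987).

\bibitem{ABC} D. M. Appleby, I. Bengtsson, and S. Chaturvedi, J. Math. Phys. {\bf 49}, 012102 (2008); arXiv:0710.3013.

\bibitem{Galvao} E. F. Galv\~ao, Phys. Rev. A {\bf 71}, 042302 (2005).

\bibitem{BE} I. Bengtsson and \AA. Ericsson, Open Syst. Inf. Dyn. {\bf 12}, 107 (2005).

\bibitem{Cormick} C. Cormick, E. F. Galv\~ao, D. Gottesman, J. P. Paz, and A. O. Pittenger, Phys. Rev. A {\bf 73}, 012301 (2006).

\bibitem{Gross} D. Gross, J. Math. Phys. {\bf 47}, 122107 (2006); quant-ph/0602001.

\bibitem{GNW} D. Gross, S. Nezami, and M. Walter, Commun. Math. Phys. {\bf 385}, 1325 (2021); arXiv:1712.08628.

\bibitem{Zhu} H. Zhu, Phys. Rev. Lett. {\bf 116}, 040501 (2016).

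\bibitem{Delfosse} N. Delfosse, P. Allard Guerin, J. Bian, and R. Raussendorf, Phys. Rev. X {\bf 5}, 021003 (2015).

\bibitem{KMS} A. B. Klimov, C. Mu\~noz, and I. Sainz, arXiv:2610.10471.

\bibitem{CP} C. Cormick and J. P. Paz, quant-ph/0608200.

\bibitem{WW} C. D. White and J. H. Wilson, arXiv:2011.13937.

\bibitem{Pisier} G. Pisier, ``Remarques sur un r\'esultat non publi\'e de B. Maurey,'' S\'eminaire d'Analyse Fonctionnelle, \'Ecole Polytechnique (1980--81).

\bibitem{RV} M. Rudelson and R. Vershynin, Commun. Pure Appl. Math. {\bf 61}, 1025 (2008).

\bibitem{MBW} P. Mandayam, N. Balachandran, and S. Wehner, arXiv:1004.5086.

\bibitem{Tropp} J. A. Tropp, ``An introduction to matrix concentration inequalities,'' Found. Trends Mach. Learn. {\bf 8}, 1 (2015).

\bibitem{McD} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics} (Cambridge Univ. Press, 1989), p. 148.

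\bibitem{CST} C. Carmeli, J. Schultz, and A. Toigo, arXiv:1504.06415; arXiv:1610.01372.

\end{thebibliography}
\end{document}
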